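\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The $4/3$ barrier for bin stretching]{Competitive ratio of list scheduling\\
with known optimal makespan\\ and the $4/3$ barrier for bin stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the online bin stretching problem, jobs are assigned one at a time to $m$ identical machines, and the
optimal makespan is known in advance. Azar and Regev proved in 1998 that no deterministic algorithm has
competitive ratio below $4/3$. Computer searches have since raised this bound for $3\leq m\leq 8$, but for
general $m$ it has remained open whether $4/3$ can be attained. We show that it cannot: for $m=20$ and for
every $m\geq 32$, every deterministic algorithm has competitive ratio at least $7/5$. This exceeds the
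lower bounds previously obtained for any number of machines. The bound holds even if the jobs arrive in
Shortest Processing Time order and the algorithm has a linear number of extra machines. The proof uses
four fixed job lists and no computer search. For jobs arriving in Longest Processing Time order, with the
optimum unknown, we also raise the lower bound from $1.1804\ldots$ to $29/24$, for every $m\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider $m$ parallel identical machines and a list of independent jobs with processing times
$p_1,p_2,\ldots,p_n$. Each job must run on one machine without interruption. The \emph{load} of a machine
is the total processing time assigned to it, and the \emph{makespan} of a schedule is its largest load.
We write $t^*$ for the optimal makespan. An \emph{online} algorithm assigns each job irrevocably before
it sees the rest of the list. Its \emph{competitive ratio} is the supremum, over all admissible lists, of
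its makespan divided by $t^*$. The classical heuristics for makespan minimization suggest two kinds of
advance information that such an algorithm might have:
\begin{itemize}
\item
the list is in Longest Processing Time (LPT) order, i.e., $p_1\geq p_2\geq\cdots\geq p_n$;
\item
the value $t^*$ is given, much as a target makespan is given to the packing step of the MultiFit algorithm
\cite{CGJ1978}.
\end{itemize}

Graham analyzed the rule that puts every job on a least loaded machine.

\begin{theorem}(Graham \cite{Graham1966,Graham1969})
The least-loaded rule has competitive ratio $2-\frac1m$ on arbitrary lists and
$\frac43-\frac1{3m}$ on lists in LPT order.
\end{theorem}

Much subsequent work determines the worst case of a particular rule. For instance, Ravi and
Tun\c{c}el \cite{RT2015} proved the conjecture of Coffman and Sethi \cite{CS1976} that LD, the analogue of
LPT for flowtime-optimal schedules, has ratio $\frac{5m-2}{4m-1}$ against the best such schedule.
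Behind these results lies a broader question: how well can \emph{any} rule do, if it must follow the list?
We study this question for makespan minimization under each of the two kinds of information above.

The model in which $t^*$ is known is called \emph{online bin stretching}. Let $\rho_m$ denote the infimum
of the competitive ratios of deterministic algorithms for it on $m$ machines. The model was introduced in
1998, with the following bounds.

\begin{theorem}(Azar and Regev \cite{AR2001})
\label{thm:AR}
For every $m\geq2$, we have $\frac43\leq\rho_m\leq\frac{13}{8}$. Moreover, $\rho_2=\frac43$.
\end{theorem}

The upper bound was lowered to $11/7$ by Kellerer and Kotov \cite{KK2013}, to $26/17$ by Gabay, Kotov and
Brauner \cite{GKB2015}, and to $3/2$ by B\"ohm, Sgall, van Stee and Vesel\'y \cite{BSSV2017a}. For
sufficiently large $m$, B\"ohm, Lieskovsk\'y, Schmitt, Spoerhase and Wiese \cite{BLSSW2024} obtained
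$139/93<1.495$. The general lower bound, however, has stayed at $4/3$; see Janke \cite{Janke2026} for a
recent summary. This leaves the following question.

\begin{center}
\begin{tabular}{|c|}\hline
\\
\parbox{4.6in}{\underline{The $4/3$ question}:\\
if the optimal makespan is known in advance, can an online algorithm attain, or approach, the competitive
ratio $4/3$ when the number of machines is large?}\\
\\ \hline
\end{tabular}
\end{center}

\vspace{0.2cm}

We answer it in the negative by proving that $\rho_m\geq 7/5$ for $m=20$ and for all $m\geq32$
(Theorem~\ref{thm:main}). Table~\ref{tab:1} displays the whole construction for twenty machines. Here
$z^r$ stands for $r$ consecutive jobs with processing time $z$. Each of the four lists has optimal
makespan $5$, and every online algorithm creates a load of at least $7$ on one of them.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.25}
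\begin{tabular}{|l|l|}\hline
List & An optimal schedule\\ \hline
$1^{20}\,4^{20}$ & $20$ machines $(4,1)$\\
$1^{20}\,5^{16}$ & $16$ machines $(5)$, and $4$ machines $(1,1,1,1,1)$\\
$1^{20}\,2^{10}\,4^{15}$ & $15$ machines $(4,1)$, and $5$ machines $(2,2,1)$\\
$1^{20}\,2^{10}\,3^{20}$ & $10$ machines $(3,2)$, and $10$ machines $(3,1,1)$\\ \hline
\end{tabular}
\end{center}
\caption{The four lists for $m=20$ \label{tab:1}}
\end{table}

Our approach is to keep track of the empty machines. The first two lists force the algorithm to spread the
unit jobs, so that at most a fifth of the machines stay empty. The third list forces it to concentrate the
jobs of length $2$. It must then either use up empty machines or overload nonempty ones, in all on a
quarter of the machines. An overloaded machine cannot take a job of length $3$, and only an empty machine
can make up for this by taking two. Since a quarter exceeds a fifth, the algorithm fails on the last list.
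The idea of playing two continuations against each other after $m$ equal jobs comes from the proof of
Theorem~\ref{thm:AR}, and batches of increasing size are a standard device in lower bounds for online bin
packing \cite{Yao1980} and scheduling \cite{FKT1989}. What we add is the second batch and the accounting
of empty machines across the two batches. The gain is about $m/20$ machines, which rounding erases when
$m$ is small.

All earlier improvements on $4/3$ that we know of concern small $m$ and were found by searching game trees
by computer. Gabay, Brauner and Kotov \cite{GBK2017} proved $\rho_3\geq19/14$. Later work
\cite{BSSV2017b,BS2022} established $\rho_3\geq56/41\approx1.366$ and $\rho_m\geq19/14\approx1.357$ for
$4\leq m\leq8$. Since $\rho_3\leq11/8$ \cite{BSSV2017b}, our result also shows that bin stretching is
strictly harder on many machines than on three. For lists in LPT order with $t^*$ unknown, Seiden, Sgall
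and Woeginger \cite{SSW2000} showed that Graham's ratio $7/6$ is optimal on two machines, and proved the
lower bound $(1+\sqrt{37})/6=1.1804\ldots$ on three. Cheng, Kellerer and Kotov \cite{CKK2012} matched the
latter bound on three machines and gave a $5/4$-competitive algorithm for every $m$. We are not aware of
a larger lower bound for any $m$. We prove the bound $29/24=1.2083\ldots$ for all $m\geq6$
(Theorem~\ref{thm:LPT}). We do not determine the optimal ratio in either model. For large $m$, it now lies
in $[7/5,\,139/93]$ for bin stretching and in $[29/24,\,5/4]$ for lists in LPT order.

Section~\ref{sec:2} defines the job lists and gives good offline schedules for them.
Section~\ref{sec:3} proves the lower bounds.

\section{The job lists, definitions and some properties}
\label{sec:2}

All algorithms are deterministic, and we place no restriction on their running time. The only property we
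use is that an algorithm treats a common prefix of two lists identically, provided that it receives the
same advance information for both.

The optimum $t^*$ always refers to $m$ machines. For bin stretching, we allow the algorithm to use $m+k$
machines, where $k\geq0$ is an integer; the original problem is the case $k=0$. The \emph{profile} of a
partial schedule is its vector of loads $a=(a_1,\ldots,a_{m+k})$. For a profile $a$ and a positive integer
$r$, let
\[
N_r(a):=\left|\{i: a_i\geq r\}\right|,\qquad E(a):=\left|\{i:a_i=0\}\right|.
\]
Our processing times are integers. Hence a makespan is smaller than $7$ exactly when it is at most $6$.

\begin{lemma}
\label{lem:room}
Let $a$ be an integer profile. Suppose that $q$ jobs of length $z$ can be added to it so that every load
is at most $6$.
\begin{itemize}
\item[(i)] If $z=5$, then $N_2(a)\leq m+k-q$.
\item[(ii)] If $z=4$, then $N_3(a)\leq m+k-q$.
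\item[(iii)] If $z=3$, then $N_4(a)-E(a)\leq m+k-q$.
\end{itemize}
\end{lemma}

\begin{proof}
A machine can take at most one job of length $5$, and it can take one only if its load is at most $1$.
Thus $q\leq m+k-N_2(a)$ in case (i). It can take at most one job of length $4$, and it can take one only
if its load is at most $2$. This gives (ii). Finally, a machine has room for two jobs of length $3$ if it
is empty, for one if its load is $1$, $2$ or $3$, and for none otherwise. Thus
$q\leq m+k+E(a)-N_4(a)$ in case (iii).
\end{proof}

For $m\geq3$, put
\[
u:=\left\lceil \frac m5\right\rceil,\qquad
y:=\left\lfloor \frac m2\right\rfloor,\qquad
v:=\left\lceil \frac y2\right\rceil,
\]
and define the lists
\[
P1:=1^m\,4^m,\qquad P2:=1^m\,5^{m-u},\qquad
P3:=1^m\,2^y\,4^{m-v},\qquad P4:=1^m\,2^y\,3^m.
\]
All four are in Shortest Processing Time (SPT) order.

\begin{lemma}
\label{lem:opt}
For every $m\geq3$, each of $P1$, $P2$, $P3$ and $P4$ has $t^*=5$.
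\end{lemma}

\begin{proof}
The following schedules on $m$ machines have makespan at most $5$.
\begin{itemize}
\item
For $P1$, give every machine one unit job and one job of length $4$.
\item
For $P2$, put the unit jobs on $u$ machines, at most five on each. Give each of the other $m-u$ machines
one job of length $5$.
\item
For $P3$, give every machine one unit job. Put the jobs of length $2$ on $v$ machines, at most two on
each. Give each of the other $m-v$ machines one job of length $4$.
\item
For $P4$, give every machine one job of length $3$. Give $y$ machines one job of length $2$ each. Put the
unit jobs on the other $\lceil m/2\rceil$ machines, at most two on each.
\end{itemize}
Conversely, $P2$ contains a job of length $5$. The total processing time is $5m$ for $P1$, it is
$5m+2y-4v\geq5m-2$ for $P3$, and it is $4m+2y$ for $P4$. Each of these totals exceeds $4m$, so
$t^*\geq5$ by integrality.
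\end{proof}

For the model with LPT order, we use the list
\[
P5:=9^m\,8^m\,6^{m+1}.
\]

\begin{lemma}
\label{lem:optLPT}
For every $m\geq6$, the lists $9^m$, $9^m\,8^m$ and $P5$ have optimal makespans at most $9$, $17$ and
$24$, respectively.
\end{lemma}

\begin{proof}
For the first two lists, give every machine one job of each length present. For $P5$, use three machines
$(9,9,6)$, two machines $(8,8,8)$, one machine $(6,6,6,6)$ and $m-6$ machines $(9,8,6)$. This schedules
$m$ jobs of length $9$, $m$ jobs of length $8$ and $3+4+(m-6)=m+1$ jobs of length $6$. Every load is $23$
or $24$.
\end{proof}

\section{A proof of the lower bounds}
\label{sec:3}

Fix $m\geq3$ and $k\geq0$. Call an online algorithm \emph{successful} if, given $m+k$ machines and the
value $t^*=5$, it produces a makespan of at most $6$ on each of $P1$, $P2$, $P3$ and $P4$. For such an
algorithm, let $a$ be its profile after the prefix $1^m$, which is common to all four lists. Let $b$ be
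its profile after the prefix $1^m\,2^y$, which is common to $P3$ and $P4$.

We first show that the unit jobs leave few machines empty.

\begin{proposition}
\label{prop:few}
Every successful algorithm satisfies $E(a)\leq u+6k$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:room}(ii), applied to $P1$, gives $N_3(a)\leq k$. Lemma~\ref{lem:room}(i), applied to
$P2$, gives $N_2(a)\leq u+k$. The entries of $a$ are integers between $0$ and $6$, and their sum is $m$.
Therefore,
\[
m=\sum_{r=1}^{6}N_r(a)\leq N_1(a)+N_2(a)+4N_3(a)\leq\bigl(m+k-E(a)\bigr)+(u+k)+4k.
\]
Rearranging proves the claim.
\end{proof}

Next, we show that the second batch requires many empty machines.

\begin{proposition}
\label{prop:many}
Every successful algorithm satisfies $E(a)\geq y-v-2k$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:room}(ii), applied to $P3$, and Lemma~\ref{lem:room}(iii), applied to $P4$, give
\begin{equation}
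\label{eqn:a}
N_3(b)\leq v+k,\qquad N_4(b)-E(b)\leq k.
\end{equation}
Let $d_i$ be the number of jobs of length $2$ assigned to machine $i$, so that $b_i=a_i+2d_i\leq6$.
Write $[\,\cdot\,]$ for the indicator of a condition. We claim that, for every machine $i$,
\begin{equation}
\label{eqn:b}
d_i\leq[b_i\geq3]+[b_i\geq4]-[b_i=0]+[a_i=0].
\end{equation}

Suppose that $a_i\geq1$. Then the last two terms vanish, and $b_i\leq6$ forces $d_i\leq2$. If $d_i=0$,
there is nothing to prove. If $d_i=1$, then $b_i\geq3$ and the right-hand side is at least $1$. If
$d_i=2$, then $b_i\geq5$ and the right-hand side equals $2$.

Now suppose that $a_i=0$. For $d_i=0,1,2,3$, we have $b_i=0,2,4,6$, and the right-hand side equals
$0,1,3,3$, respectively. This establishes \eqref{eqn:b}.

Summing \eqref{eqn:b} over all machines and using \eqref{eqn:a}, we obtain
\[
y\leq N_3(b)+N_4(b)-E(b)+E(a)\leq v+2k+E(a). \qedhere
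\]
\end{proof}

The two propositions are incompatible unless the algorithm has at least $m/160-O(1)$ extra machines.

\begin{theorem}
\label{thm:extra}
Let $m\geq3$ and $k\geq0$ be integers such that
\begin{equation}
\label{eqn:c}
8k<\left\lfloor\frac m4\right\rfloor-\left\lceil\frac m5\right\rceil.
\end{equation}
Consider any deterministic online algorithm that uses $m+k$ machines and is given the optimal makespan
$t^*$ on $m$ machines. There is a list in SPT order on which its makespan is at least $\frac75\,t^*$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:opt}, the algorithm is given $t^*=5$ on each of $P1$, $P2$, $P3$ and $P4$,
and its makespan on each of them is an integer smaller than $7$. Hence it is successful.
Propositions~\ref{prop:few} and~\ref{prop:many} give $y-v-2k\leq u+6k$. Since
$y-v=\lfloor y/2\rfloor=\lfloor m/4\rfloor$ and $u=\lceil m/5\rceil$, this contradicts \eqref{eqn:c}.
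\end{proof}

We turn to lists in LPT order. As in the two-machine bound of Seiden, Sgall and Woeginger \cite{SSW2000},
the possibility that the list ends early forces all loads to be equal. Here this happens twice in
succession.

\begin{theorem}
\label{thm:LPT}
For every $m\geq6$, every deterministic online algorithm for lists in LPT order on $m$ machines, with
$t^*$ unknown, has competitive ratio at least $\frac{29}{24}$.
\end{theorem}

\begin{proof}
Run the algorithm on $P5$ and apply Lemma~\ref{lem:optLPT}. If two jobs of length $9$ share a machine,
then the ratio on the list $9^m$ is at least $2$. So we may assume that every machine receives exactly one
of them. If two jobs of length $8$ then share a machine, the ratio on the list $9^m\,8^m$ is at least
$25/17>29/24$. So we may assume that every machine has load $17$ after $2m$ jobs. Two of the remaining
$m+1$ jobs must share a machine, whose load is then at least $29$, whereas $t^*\leq24$.
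\end{proof}

Finally, we answer the question posed in Section~\ref{sec:intro}.

\begin{theorem}
\label{thm:main}
For $m=20$ and for every $m\geq32$, every deterministic algorithm for online bin stretching on $m$
machines has competitive ratio at least $\frac75$. This remains true for lists in SPT order.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:extra} with $k=0$. For $m=20$, the right-hand side of \eqref{eqn:c} equals $1$.
For $m\geq32$,
\[
\left\lfloor\frac m4\right\rfloor-\left\lceil\frac m5\right\rceil
\geq\frac{m-3}{4}-\frac{m+4}{5}=\frac{m-31}{20}>0. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR2001}
Y. Azar and O. Regev, On-line bin-stretching, \emph{Theoretical Computer Science} 268 (2001).
Preliminary version in RANDOM 1998.

\bibitem{BLSSW2024}
M. B\"ohm, M. Lieskovsk\'y, S. Schmitt, J. Spoerhase and A. Wiese, Improved online load balancing with
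known makespan, \emph{Proceedings of APPROX/RANDOM}, 2024.

\bibitem{BSSV2017a}
M. B\"ohm, J. Sgall, R. van Stee and P. Vesel\'y, A two-phase algorithm for bin stretching with
stretching factor 1.5, \emph{Journal of Combinatorial Optimization} 34 (2017).

\bibitem{BSSV2017b}
M. B\"ohm, J. Sgall, R. van Stee and P. Vesel\'y, Online bin stretching with three bins,
\emph{Journal of Scheduling} 20 (2017).

\bibitem{BS2022}
M. B\"ohm and B. Simon, Discovering and certifying lower bounds for the online bin stretching problem,
\emph{Theoretical Computer Science} 938 (2022).

\bibitem{CKK2012}
T. C. E. Cheng, H. Kellerer and V. Kotov, Algorithms better than LPT for semi-online scheduling with
decreasing processing times, \emph{Operations Research Letters} 40 (2012).

\bibitem{CGJ1978}
E. G. Coffman, Jr., M. R. Garey and D. S. Johnson, An application of bin-packing to multiprocessor
scheduling, \emph{SIAM Journal on Computing} 7 (1978).

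\bibitem{CS1976}
E. G. Coffman, Jr. and R. Sethi, Algorithms minimizing mean flow time: schedule-length properties,
\emph{Acta Informatica} 6 (1976).

\bibitem{FKT1989}
U. Faigle, W. Kern and G. Tur\'an, On the performance of on-line algorithms for partition problems,
\emph{Acta Cybernetica} 9 (1989).

\bibitem{GBK2017}
M. Gabay, N. Brauner and V. Kotov, Improved lower bounds for the online bin stretching problem,
\emph{4OR} 15 (2017).

\bibitem{GKB2015}
M. Gabay, V. Kotov and N. Brauner, Online bin stretching with bunch techniques,
\emph{Theoretical Computer Science} 602 (2015).

\bibitem{Graham1966}
R. L. Graham, Bounds for certain multiprocessing anomalies, \emph{Bell System Technical Journal} 45
(1966).

\bibitem{Graham1969}
R. L. Graham, Bounds on multiprocessing timing anomalies, \emph{SIAM Journal on Applied Mathematics} 17
(1969).

\bibitem{Janke2026}
M. Janke, Lower bounds above $\sqrt3$ for online makespan minimization on four identical machines,
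arXiv:2611.10440, 2026.

\bibitem{KK2013}
H. Kellerer and V. Kotov, An efficient algorithm for bin stretching,
\emph{Operations Research Letters} 41 (2013).

\bibitem{RT2015}
P. S. Ravi and L. Tun\c{c}el, Approximation ratio of LD algorithm for multi-processor scheduling and the
Coffman--Sethi conjecture, arXiv preprint, May 2015.

\bibitem{SSW2000}
S. Seiden, J. Sgall and G. J. Woeginger, Semi-online scheduling with decreasing job sizes,
\emph{Operations Research Letters} 27 (2000).

\bibitem{Yao1980}
A. C. Yao, New algorithms for bin packing, \emph{Journal of the ACM} 27 (1980).

\end{thebibliography}

\end{document}
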